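\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Boundedness with arbitrary polarizations]{Boundedness of rationally connected varieties of Calabi--Yau type with degrees and alpha-invariants bounded from below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Jiang's boundedness theorem for $\bQ$-Fano varieties to other polarizations. Rationally connected varieties of log canonical Calabi--Yau type and of fixed dimension are bounded if they carry a nef $\bQ$-divisor $L$ such that $L-K_X$ is nef and the degree and alpha-invariant of $L$ are bounded from below. No bound on the denominators of $L$ is needed. Without the condition on $L-K_X$ we obtain birational boundedness. We also prove that $\bQ$-Fano varieties of dimension $d$ with $\alpha(X)^{d-1}(-K_X)^d$ bounded from below are birationally bounded.
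\end{abstract}
\maketitle

\section{Introduction}
All varieties in this article are normal and projective over $\bC$, and divisors have rational coefficients. For a klt pair $(X,B)$ and a nef and big $\bQ$-Cartier divisor $L$, the \emph{alpha-invariant} is
$$
\alpha(X,B;L)=\inf\{\operatorname{lct}(X,B;G)\mid 0\le G\sim_\bQ L\}.
$$
We omit $B$ when it is zero, and we write $\alpha(X)=\alpha(X;-K_X)$ for a $\bQ$-Fano variety.

Jiang \cite[Theorems 1.3 and 1.6]{Jia20} proved that $\bQ$-Fano varieties of dimension $d$ are bounded once $(-K_X)^d$ and $\alpha(X)$, or just the product $\alpha(X)^d(-K_X)^d$, are bounded from below. This gives the boundedness of K-semistable $\bQ$-Fano varieties with degrees bounded from below. W.~Chen \cite{Che18,Che20} extended the result to log Fano pairs and replaced the power $\alpha(X)^d$ by $\alpha(X)^{d'}$ for any $d'>d-1$. Other proofs, using local volumes, are in \cite{LLX20,XZ21}, and Xu and Zhuang \cite{XZ24} proved the analogue for log Fano cones.

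These results concern the anti-log canonical polarization. We allow any polarization which dominates the canonical class, on a much larger class of varieties. We say that $X$ is \emph{of Calabi--Yau type} if there is a generalized lc pair $(X,\Gamma+Q)$ with $K_X+\Gamma+Q\sim_\bQ0$. This holds if $-(K_X+\Gamma)$ is nef for some lc pair $(X,\Gamma)$, and so for all varieties of Fano type. Nothing is assumed about the coefficients of $\Gamma$.

\begin{thm}\label{main}
Let $d$ be a positive integer and let $\delta>0$. Consider klt pairs $(X,B)$ of dimension $d$ with a nef $\bQ$-Cartier divisor $L$ such that
\begin{enumerate}
\item $L-(K_X+B)$ is nef,
\item $L^d>\delta$ and $\alpha(X,B;L)>\delta$, and
\item $X$ is rationally connected and of Calabi--Yau type.
\end{enumerate}
Then the varieties $X$ form a bounded family. More precisely, $X$ has a very ample divisor $H$ such that $H-L$ is ample and $H^d$ is bounded in terms of $d$ and $\delta$.
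\end{thm}

The case where $B=0$ and $L=-K_X$ is ample is \cite[Theorem 1.3]{Jia20}. In that case it is enough to know that (2) bounds the singularities of $X$, because Birkar's theorem on $\epsilon$-lc Fano varieties \cite{Bir21} then applies. For Theorem \ref{main} a bound on the singularities is not enough: Hirzebruch surfaces are smooth and satisfy (3). Also, if $L$ were an ample Weil divisor, one could bound its Cartier index by \cite{XZ21} and use effective base point freeness. But $L$ has arbitrary denominators, and the main task is to produce an integral divisor of comparable size.

If $-(K_X+B)$ is nef, then (1) holds for every nef $L$, and we may rescale $L$. This gives an extension of \cite[Theorem 1.6]{Jia20}.

\begin{cor}\label{nef}
Let $d$ be a positive integer and let $\theta>0$. Consider rationally connected klt pairs $(X,B)$ of dimension $d$ such that $-(K_X+B)$ is nef and $\alpha(X,B;L)^d\cdot L^d>\theta$ for some nef and big $L$. Then the varieties $X$ form a bounded family.
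\end{cor}

By comparison, Birkar \cite{Bir23} proved that rationally connected $\epsilon$-lc pairs with $-(K_X+B)$ nef are bounded up to isomorphism in codimension one.

If condition (1) is dropped altogether, boundedness survives in birational form.

\begin{thm}\label{birational}
Let $d$ be a positive integer and let $\theta>0$. Consider rationally connected klt varieties $X$ of Calabi--Yau type and of dimension $d$ such that $\alpha(X;L)^d\cdot L^d>\theta$ for some nef and big $L$. Then there is a bounded family such that each $X$ has a birational contraction onto one of its members.
\end{thm}

For $\bQ$-Fano varieties we can also treat the critical exponent $d'=d-1$, at which Chen's theorem fails.

\begin{thm}\label{critical}
Let $d\ge2$ be an integer and let $\theta>0$. Then the $\bQ$-Fano varieties $X$ of dimension $d$ with $\alpha(X)^{d-1}\cdot(-K_X)^d>\theta$ are birationally bounded. More precisely, outside a bounded family, each such $X$ is birational to $Z\times\bP^1$ with $Z$ in a bounded family.
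\end{thm}

Both lower bounds in Theorem \ref{main}(2) are needed, by \cite[Example 1.4]{Jia20}. The following examples concern the other assumptions and the conclusions.

\begin{example}
\begin{enumerate}
\item Let $X_n$ be the blow-up of $\bP^2$ at $n$ points on a line, and let $L$ be the pullback of $\OO(1)$. Then $X_n$ is of Fano type and $L^2=1$. Log discrepancies on $X_n$ are at least half of those on $\bP^2$, so $\alpha(X_n;L)\ge1/2$. Thus condition (1) of Theorem \ref{main} is needed, and the varieties in Theorem \ref{birational} are not bounded.
\item Let $X_n$ be an abelian surface whose N\'eron--Severi group is generated by an ample class $L$ with $L^2=2n$. By the genus formula, an irreducible curve of class $kL$ has multiplicities at most $k(\sqrt{2n}+1)$. Hence $\alpha(X_n;L)^2L^2>1/4$. So rational connectedness is needed in Theorem \ref{main} and Corollary \ref{nef}.
\item The unbounded collection $\bP(1^d,n)$ satisfies $\alpha(X)^{d-1}(-K_X)^d>1$ by \cite[Remark 1.7]{Jia20}. So the word ``birationally'' is needed in Theorem \ref{critical}.
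\end{enumerate}
\end{example}

We do not know whether Theorem \ref{main} holds for all rationally connected varieties. Our proof reduces this question to a degree bound for rational curves.

\begin{thm}\label{curves}
Theorem \ref{main} remains true if (3) is replaced by the condition that two very general points of $X$ lie on an irreducible rational curve of $L$-degree at most $1/\delta$.
\end{thm}

\begin{remark}
Induction along Mori fiber spaces, based on Birkar's theorems on Fano type fibrations, is the method of \cite{BDS24,Bir23} for $\epsilon$-lc Calabi--Yau pairs. Our Calabi--Yau structure is only lc, so we run the induction on another generalized pair, built from $L$. Lemmas \ref{moduli} and \ref{gap} show that the relevant lower bounds pass to the base. Proposition \ref{final} recovers $X$ itself from a bounded birational model.
\end{remark}

\section{Preliminaries}
\subsection{Notation and conventions}
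We follow \cite{KM98} for pairs and \cite{BZ16} for generalized pairs, and we use the minimal model program of \cite{BCHM10}. A \emph{birational contraction} is a birational map whose inverse contracts no divisor. The letters $C$ and $c$ denote positive constants which depend only on the numbers fixed in the statement at hand. They may change from line to line.

We write $D\preceq D'$ if $D'-D$ is pseudo-effective. If the two divisors lie on different models, we first pull them back to a common one. For a pseudo-effective $\bQ$-Cartier divisor $D$ on $X$ and a prime divisor $E$ on a resolution $\pi\colon V\to X$, set
$$
\tau_D(E)=\sup\{t\ge0\mid \pi^*D-tE\text{ is pseudo-effective}\}.
$$
This does not depend on $V$. If $G\ge0$ and $G\preceq D$, then $\ord_EG\le\tau_D(E)$.

For a generalized pair $(X,B+M)$, we denote its nef part by $\bM$. This is a nef divisor on a sufficiently high resolution, with pushforward $M$. We denote by $A=A_{X,B+M}$ the log discrepancy, viewed as a function on prime divisors over $X$, and by $A_X$ that of $(X,0)$. Inequalities between such functions are meant pointwise. Thus $\epsilon$-lc means $A\ge\epsilon$, and $\alpha(X,B;L)\ge\delta$ means $\tau_L\le A_{X,B}/\delta$.

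If $K_X$ is $\bQ$-Cartier, then $\pi^*(B+M)-\bM$ is effective by the negativity lemma, and its order function is $A_X-A$. Hence
\begin{equation}\label{order}
\bM\preceq B+M,\qquad 0\le A_X-A_{X,B+M}\le\tau_{B+M}.
\end{equation}

\begin{lem}\label{usual}
If $(X,B+M)$ is generalized klt and $\bM$ is big, then there is a boundary $\Delta\sim_\bQ B+M$ with $\frac12A\le A_{X,\Delta}\le A$.
\end{lem}
\begin{proof}
On a resolution write $\bM\sim_\bQ H_k+\frac1kG$, with $G\ge0$ fixed and $H_k$ ample. Take $k\gg0$ and $H_k$ general with small coefficients, and add the pushforward of $H_k+\frac1kG$ to $B$.
\end{proof}

We say that $(X,B+M)$ is \emph{$r$-bounded} if it is $\frac1r$-lc and there is a very ample divisor $H$ such that $H^{\dim X}\le r$ and $H-(K_X+B+M)$ is ample. For fixed $r$ and dimension, such $X$ form a bounded family.

\subsection{Volumes and degrees}\label{degrees}
We use the Khovanskii--Teissier inequalities and Siu's criterion \cite[1.6.A and Theorem 2.2.15]{Laz04}. The latter says that if $D,D'$ are nef in dimension $d$ and $D^d>dD^{d-1}\cdot D'$, then $D-D'$ is big.

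Let $H$ be very ample on $X$ and let $G\ge0$ have degree $e=G\cdot H^{d-1}$. If $p\colon X\to\bP^d$ is a general projection, then $eH-G\sim_\bQ p^*p_*G-G\ge0$. If $X$ is smooth, this divisor can be made to avoid any given point, so $eH-G$ is nef.

\begin{thm}[{\cite[Lemma 2.13]{XZ24}, \cite[Corollary 1.4]{XZ21}}]\label{index}
Let $(X,B)$ be klt of dimension $d$ and let $L$ be nef and big, with $\alpha(X,B;L)^dL^d\ge\theta>0$. Then all local volumes of $(X,B)$ are at least $\theta$. Consequently, every $\bQ$-Cartier Weil divisor on $X$ has local Cartier indices at most $d^d/\theta$.
\end{thm}

\subsection{Canonical bundle formula}
Let $f\colon X\to Z$ be a contraction. A prime divisor $E'$ over $X$ which does not dominate $Z$ restricts on $\bC(Z)$ to $m\cdot\ord_E$, for a prime divisor $E$ over $Z$ and a positive integer $m=m(E')$. We say that $E'$ \emph{lies over} $E$.

\begin{thm}[{\cite[Theorem 1.4]{Fil20}}]\label{cbf}
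Let $(X,B+M)$ be a generalized sub-pair and let $f\colon X\to Z$ be a contraction with $K_X+B+M\sim_\bQ f^*P$. Assume that over the generic point of $Z$ the divisor $B$ is effective and the pair is generalized lc. Then $P\sim_\bQ K_Z+B_Z+M_Z$ for a generalized sub-pair with nef part $\bM_Z$ and log discrepancies
\begin{equation}\label{disc}
A_{Z,B_Z+M_Z}(E)=\min\{A(E')/m(E')\mid E'\text{ lies over }E\}.
\end{equation}
If $B\ge0$, then $B_Z\ge0$.
\end{thm}

We call $B_Z$ the \emph{discriminant} and $\bM_Z$ the \emph{moduli part}. By this theorem, Calabi--Yau type passes to the base of a contraction. It is also preserved by birational contractions, small modifications, and terminalizations of $\bQ$-factorial klt varieties, since the crepant boundary stays effective in each case.

\subsection{Birkar's results}
We need two results on Fano type fibrations.

\begin{thm}[{\cite[Theorem 1.1]{Bir23}}]\label{base}
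Fix $d$ and $\epsilon>0$. Let $(X,B+M)$ be a generalized $\epsilon$-lc pair of dimension $d$, with $\bM$ big or zero. Let $X\to Z$ be a contraction such that $K_X+B+M\sim_\bQ0$ over $Z$ and $-K_X$ is big over $Z$. Then $(Z,B_Z+M_Z)$ is generalized $c$-lc.
\end{thm}
The cited statement has $\bM=0$. The other case follows from Lemma \ref{usual} and \eqref{disc}.

\begin{thm}[{cf. \cite[Theorems 1.3 and 1.4]{Bir24}}]\label{fibration}
Fix $d$ and $r$. Let $(X,B+M)$ be a generalized $\frac1r$-lc pair of dimension $d$, with $\bM$ big or zero.
\begin{enumerate}
\item Let $f\colon X\to Z$ be a contraction such that $-K_X$ is big over $Z$ and $K_X+B+M\sim_\bQ f^*P$. Assume there is a very ample $H_Z$ with $H_Z^{\dim Z}\le r$ and $H_Z-P$ ample. Then $(X,B+M)$ is $C$-bounded. Here $Z$ may be a point and $f$ may be birational.
\item Assume $(X,B+M)$ is $r$-bounded, with very ample divisor $H$. Then $\tau_H\le CA$. If $K_X$ is $\bQ$-Cartier, then $B+M\preceq CH$. If $G$ is $\bQ$-Cartier and $0\preceq G\preceq H$, then $CH-G$ is ample.
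\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{usual} we may assume $\bM=0$. In the situation of (1), the first cited theorem says that $X$, together with the components of $B$ of coefficient at least $\frac12$, is log bounded. The second says that $(X,B+cG')$ is klt whenever $G'\ge0$ is $\bQ$-Cartier and $f^*H_Z+B-G'$ is pseudo-effective.

For (1), apply the first statement after adding to $B$ one half of a general member of $|f^*H_Z|$. We get a very ample $H_0$ with $H_0^d\le C$ and $f^*H_Z\preceq CH_0$. Take $H=H_0+f^*H_Z$.

For (2), the second statement applied to the identity of $X$ gives $\tau_H\le CA$. Adjunction on a curve section gives $-K_X\cdot H^{d-1}\le(d-1)H^d+2$, so $B$ has bounded degree. Finally, take $0\le G'\sim_\bQ2H-G$. Since $G'\preceq2H$, the pair $(X,B+cG')$ is klt. By the bound on lengths of extremal rays, $K_X+B+cG'+2dH$ is nef. Adding $H-(K_X+B)$ shows that $(2d+1+2c)H-cG$ is ample.
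\end{proof}

\subsection{Pseudo-effective line bundles and differential forms}
\begin{thm}\label{analytic}
Let $V$ be smooth of dimension $d$. In (1) and (2), let $N$ be a line bundle with a singular metric $h$ of semipositive curvature, and let $\nu_E(h)$ be its generic Lelong number along a prime divisor $E$ over $V$.
\begin{enumerate}
\item {\rm(\cite[Theorem 0.1]{DPS01})} For each $q$ there is a surjection
$$H^0(V,\Omega_V^{d-q}\otimes N\otimes\JJ(h))\to H^q(V,\omega_V\otimes N\otimes\JJ(h)).$$
\item {\rm(\cite[Theorem 5.5]{BFJ08})} A germ $\varphi\in\OO_{V,x}$ lies in $\JJ(h)$ if $\ord_E\varphi+A_V(E)\ge2\nu_E(h)$ for all $E$ whose center contains $x$.
\item {\rm(\cite[Theorem 1.3]{CP19})} Let $(V,\Gamma)$ be log smooth and lc, with $K_V+\Gamma$ pseudo-effective. If a line bundle $G$ embeds in $(\Omega^1_V)^{\otimes m}$, then $G\preceq md^{m-1}(K_V+\Gamma)$.
\end{enumerate}
\end{thm}
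For (3), the cited theorem says that quotients of tensor powers of the orbifold cotangent bundle have nonnegative degree on movable classes. Apply it to the quotient by the saturation of the pullback of $G$, and use the duality theorem of \cite{BDPP13}.

\section{Proof of the theorems}
We regard $2L$ as the adjoint divisor of a generalized pair whose nef part has volume bounded from below. Scaling down the boundary and the nef part leads to a Mori fiber space. We show that the scaling factor is bounded from below and that the base inherits our assumptions. Induction then gives a bounded birational model of $X$, and on it we find enough integral divisors to approximate $L$.

The first lemma refines the section count of \cite[Lemma 3.1]{Jia20} by allowing special fibers.

\begin{lem}\label{count}
Let $(X,B)$ be klt of dimension $d$, let $L$ be nef and big, and put $\alpha=\alpha(X,B;L)$. Let $V\to X$ be a resolution and let $g\colon V\to W$ be a contraction with $n=\dim W>0$. Put $v=L^{d-n}\cdot F$ for a general fiber $F$. If $E'$ lies over a prime divisor $E$ over $W$, then
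$$
\alpha^nL^d\le\binom dn n^n\,v\,\frac{A_{X,B}(E')}{m(E')}.
$$
In particular, $\alpha^nL^d\le\binom dnn^nv$, and $A_{X,B}\ge\alpha^dL^d/d^d$.
\end{lem}
\begin{proof}
We may assume that $W$ is smooth, $E\subset W$ and $E'\subset V$. Put $a=A_{X,B}(E')$ and $m=m(E')$. Take a general point $z\in E$, so that $g$ is flat over $z$. Choose parameters $x_1,\dots,x_n$ at $z$ with $E=\{x_1=0\}$. At a generic point of $E'\cap g^{-1}(z)$, an equation of $E'$ together with $x_2,\dots,x_n$ is a regular system of parameters. No other component of $g^*E$ or of the crepant boundary passes through this point. The monomial valuation $w$ with weights $(1/a,1,\dots,1)$ therefore has log discrepancy $n$, and $w(x_1)=m/a$.

Let $\fa_k\subset\OO_{W,z}$ be generated by the monomials of $w$-value at least $k$. Its colength is $(a/m)k^n/n!+o(k^n)$. By flatness, $\OO_V/\fa_k\OO_V$ has a filtration with that many quotients, each isomorphic to the structure sheaf of the fiber $V_z$. Since $L$ is nef,
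$$h^0(V_z,lL)=\frac{v\,l^{d-n}}{(d-n)!}+o(l^{d-n})$$
for divisible $l$. So if $\lambda>0$ satisfies
$$
\frac am\cdot\frac{\lambda^n}{n!}\cdot\frac v{(d-n)!}<\frac{L^d}{d!},
$$
then for large divisible $l$ some nonzero section of $lL$ has $w$-value at least $\lambda l$. Hence $\alpha\lambda\le n$, which proves the inequality. For the two special cases, take $E$ a general hyperplane section, and take $g$ the identity, respectively.
\end{proof}

Next we show that the volume of the nef part descends along a Mori fiber space.

\begin{lem}\label{moduli}
Fix $d$ and $\epsilon>0$. Let $(X,B+M)$ be a $\bQ$-factorial generalized $\epsilon$-lc pair of dimension $d$ with $\bM$ big. Let $f\colon X\to Z$ be a Mori fiber space with $n=\dim Z>0$ and $K_X+B+M\sim_\bQ0$ over $Z$. Then $\bM_Z^n\ge c\,\bM^d$.
\end{lem}
\begin{proof}
Take resolutions $V\to X$ and $W\to Z$ carrying $\bM$ and $\bM_Z$, with an induced morphism $g\colon V\to W$. Write
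$$
K_V+B_V+\bM\sim_\bQ g^*(K_W+B_W+\bM_Z).
$$
Let $F$ be a general fiber of $g$, and put $e=d-n$ and $v=\bM^e\cdot F>0$. Apply Theorem \ref{fibration} and \eqref{order} to the general fiber of $f$. We obtain $v\le C$, and a rational number $t\in(0,1)$, depending only on $d$ and $\epsilon$, such that $(F,B_V|_F+tG_F)$ is sub-klt for every $0\le G_F\sim_\bQ\bM|_F$.

Let $H$ be very ample on $W$, let $T$ be the intersection of $n-1$ general members of $|H|$, and put $V_T=g^{-1}(T)$. By adjunction and Bertini's theorem, the induced sub-pair on $V_T$ has discriminant $B_W|_T$ and moduli part $\bM_Z|_T$. Take a rational number $u$ with
$$
0<u<\frac{\bM^{e+1}\cdot V_T}{(e+1)v}
$$
and a point $z\in T$. By Siu's criterion there is $0\le G\sim_\bQ\bM|_{V_T}-ug^*z$. Then
$$
K_{V_T}+(B_V|_{V_T}+tG)+(1-t)\bM|_{V_T}\sim_\bQ g^*(K_T+B_W|_T+\bM_Z|_T-tuz).
$$
This generalized sub-pair is sub-klt over the generic point of $T$. Its pushforward to the normalized main component of $X\times_ZT$ is crepant, and has effective boundary over that point. So Theorem \ref{cbf} applies. The new discriminant is at least $B_W|_T$ and the new moduli part has nonnegative degree. Hence $\bM_Z\cdot T\ge tu$.

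Letting $u$ increase and using the Khovanskii--Teissier inequality, we get
$$
\bM_Z\cdot H^{n-1}\ge\frac t{dv}\,\bM^{e+1}\cdot g^*H^{n-1}\ge\frac t{dv}(\bM^d)^{1/n}(vH^n)^{(n-1)/n}.
$$
By homogeneity this holds for all ample $\bQ$-divisors $H$. If $H-\bM_Z$ is ample, the left side is at most $H^n$, and so $H^n\ge(t/d)^n\bM^d/v$. Now let $H$ tend to $\bM_Z$.
\end{proof}

The following lemma will bound the scaling factor. Its proof is a quantitative form of the nonvanishing arguments of \cite{DPS01,LP18,LMPTX23}.

\begin{lem}\label{gap}
Fix positive integers $d$ and $\iota$. Let $X$ be a $\bQ$-factorial terminal rationally connected variety of Calabi--Yau type and of dimension $d$, with $\iota K_X$ Cartier. Then $\tau_{-K_X}(E)\ge cA_X(E)$ for some prime divisor $E$ over $X$.
\end{lem}
\begin{proof}
Put $N=-\iota K_X$ and $k_0=2^d+d+1$. The divisor $N$ is pseudo-effective. It is not numerically trivial, because $X$ is terminal and uniruled. Suppose that $\tau_N<A_X/k_0^2$. We will derive a contradiction.

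Let $\pi\colon V\to X$ be a log resolution of a Calabi--Yau structure on $X$, carrying its nef part $\mathbf Q$. Choose a singular metric $h$ of semipositive curvature on $\pi^*N$. Siu's decomposition of currents gives $\nu_E(h)\le\tau_N(E)$. If a local section of $\omega_X$ is written as $\varphi\,dz_1\wedge\dots\wedge dz_d$ on $V$, then for $1\le k\le k_0$ we have
$$
\ord_E\varphi+A_V(E)\ge A_X(E)\ge2\nu_E(h^k).
$$
So $\pi_*(\omega_V\otimes\JJ(h^k))=\omega_X$ by Theorem \ref{analytic}(2). The natural map
$$H^q(X,\omega_X(kN))\to H^q(V,\omega_V(k\pi^*N))$$
is an isomorphism by Grauert--Riemenschneider vanishing, and we have just shown that it factors through $H^q(V,\omega_V(k\pi^*N)\otimes\JJ(h^k))$.

The polynomial $\chi(V,\omega_V(k\pi^*N))$ has degree at most $d$ and equals $\pm1$ at $k=0$. Put $\Omega=\bigoplus_p\Omega_V^p$, a bundle of rank $2^d$. By Theorem \ref{analytic}(1), there are nonzero sections $\sigma_k$ of $\Omega(k\pi^*N)$ for at least $2^d+1$ values of $k\in\{1,\dots,k_0\}$.

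Choose a minimal set $I$ of these values for which the $\sigma_k$ are linearly dependent at the generic point. Then $|I|\ge2$. Let $\FF\subset\Omega$ be the saturated subsheaf of rank $|I|-1$ which they span, and put $b=\sum_{k\in I}k\le k_0^2$. For $j\in I$, the wedge product of the $\sigma_k$ with $k\in I\setminus\{j\}$ is nonzero. It gives an effective Weil divisor
$$
D_j\sim\pi_*\det\FF+(b-j)N.
$$
Since $N\not\equiv0$, some $D_j$ is nonzero.

We claim that $\pi_*\det\FF\preceq0$. The line bundle $\det\FF$ embeds in some $(\Omega_V^1)^{\otimes m}$. The Calabi--Yau structure gives $K_V+\Gamma^++\mathbf Q\sim_\bQ\Gamma^-$, where $(V,\Gamma^+)$ is log smooth and lc and $\Gamma^-\ge0$ is exceptional. Let $H$ be an ample $\bQ$-divisor. Apply Theorem \ref{analytic}(3) to $\Gamma^+$ plus a general boundary $\bQ$-linearly equivalent to $\mathbf Q+H$. This gives $\det\FF\preceq md^{m-1}(\Gamma^-+H)$. Pushing forward and letting $H\to0$ proves the claim.

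Thus $D_j\preceq k_0^2N$. A component $E$ of a nonzero $D_j$ has $\tau_N(E)\ge1/k_0^2$ and $A_X(E)=1$, which is a contradiction.
\end{proof}

To return from a bounded model to $X$, we have to count exceptional divisors. We use Demailly's approximation by multiplier ideals. See \cite{Jiao26} for a related boundedness result for modifications.

\begin{lem}\label{exceptional}
Fix positive integers $d$ and $r$. Let $W$ be smooth of dimension $d$, with a very ample divisor $H$ such that $H^d\le r$. Let $G_1,G_2\ge0$ have degree at most $r$, and assume that $\tilde A:=A_{W,G_1-G_2}$ satisfies $\tilde A\ge A_W/r$. Then at most $C$ exceptional prime divisors $E$ over $W$ have $\tilde A(E)\le1$, and their centers lie in a divisor of degree at most $C$.
\end{lem}
\begin{proof}
Put $m=4r^2$ and $\fa_i=\JJ(mG_i)$. Then
$$
m\ord G_i-A_W\le\ord\fa_i\le m\ord G_i.
$$
The first inequality follows from the definition. The second follows from subadditivity, which gives $\OO_W(-kmG_i)\subset\fa_i^k$ for divisible $k$. Hence the function
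$$A^\sharp=A_W-\tfrac1m\ord\fa_1+\tfrac1m\ord\fa_2$$
satisfies $|A^\sharp-\tilde A|\le A_W/m\le\tilde A/(4r)$. In particular $A^\sharp\ge\frac3{4r}$ everywhere, and $A^\sharp(E)\le1+\frac1{4r}$ for the divisors in question.

Since $rH-G_i$ is nef, Nadel vanishing and Castelnuovo--Mumford regularity show that $\fa_i\otimes\OO_W(K_W+(mr+d+1)H)$ is globally generated. So $(W,\fa_1,\fa_2)$ lies in a bounded family. It has a log resolution $(W',\Sigma)$ in a bounded family, where $\Sigma$ is the reduced sum of the exceptional divisors and the divisors of the two ideals. We have
$$
A^\sharp\ge A_{W',\Sigma}+\tfrac3{4r}\ord\Sigma.
$$

Let $E$ be one of the divisors in question. Its center lies in the zero locus of $\fa_1$, since otherwise $A^\sharp(E)\ge A_W(E)\ge2$. This proves the assertion on centers, and it shows that $\ord_E\Sigma\ge1$. As $A_{W',\Sigma}(E)$ is a nonnegative integer, it must be zero. Thus $E$ is toroidal for $(W',\Sigma)$, with $\ord_E\Sigma\le2r$. There are boundedly many such divisors over each stratum of $\Sigma$.
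\end{proof}

\begin{prop}\label{final}
Fix positive integers $d$ and $r$. Let $(X,B)$ be a rationally connected klt pair of dimension $d$, and put $A=A_{X,B}$. Assume that
\begin{enumerate}
\item $D=K_X+B$ is nef, $D^d\ge1/r$ and $\tau_D\le rA$;
\item there are a crepant birational morphism $(X_1,B_1)\to(X,B)$ with $B_1\ge0$ and a birational contraction $X_1\dashrightarrow Y$, with $X_1$ and $Y$ both $\bQ$-factorial;
\item $1/r\le A_Y\le rA$, and $Y$ has a very ample divisor $H$ with $H^d\le r$ and $B_Y\cdot H^{d-1}\le r$, where $B_Y$ is the pushforward of $B_1$.
\end{enumerate}
Then $(X,B)$ is $C$-bounded.
\end{prop}
\begin{proof}
We also write $D$ for its pullback to $X_1$.

\emph{Step 1. There are effective Weil divisors $D_1,\dots,D_k$ on $X_1$ which span $N^1(X_1)_\bQ$, with $k\le C$ and $D_j\preceq CD$.}

Take a log resolution $\mu\colon W\to Y$ in a bounded family, with reduced exceptional divisor $\Sigma$. Take a very ample $H_W$ such that $H_W$, $\mu^*H$ and $\Sigma$ have bounded $H_W$-degree. Write $K_W+\Gamma=\mu^*K_Y$. Since $\Gamma\le(1-\frac1r)\Sigma$, we have $A_W\le rA_Y\le r^2A$.

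As $W$ is rationally connected, its Picard number equals $b_2(W)$, which is constant in smooth families. Spreading out divisors from geometric generic fibers and using Noetherian induction, we see that $N^1(W)_\bQ$ is spanned by boundedly many effective divisors of bounded degree.

Let $E_1,\dots,E_l$ be the prime divisors on $X_1$ which are exceptional over $W$. Since $D$ is semiample, we can choose $0\le D_0\sim_\bQ D$ containing none of them. We have $K_{X_1}+B_1-D_0\sim_\bQ0$. So this sub-pair is crepant to $(W,G_1-G_2)$, where
$$
G_1=\mu^*B_Y+\Sigma,\qquad G_2=\mu^*D_{0,Y}+\Sigma-\Gamma.
$$
Both divisors are effective. The degree of $G_1$ is bounded, and so is that of $G_2\sim_\bQ K_W+G_1$. The log discrepancy $A+\ord D_0$ is at least $A_W/r^2$, and it is at most $1$ at each $E_i$. By Lemma \ref{exceptional}, $l$ is bounded, and each $E_i$ is a component of the total transform of a divisor of bounded degree on $W$.

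Let the $D_j$ be the $E_i$ together with the total transforms on $X_1$ of the generators of $N^1(W)_\bQ$. They span $N^1(X_1)_\bQ$. By Subsection \ref{degrees}, it remains to prove $H_W\preceq CD$. The negativity lemma gives $D\preceq\mu^*D_{0,Y}\preceq G_2\preceq CH_W$. So $H_W\cdot D^{d-1}\le C$ on a common resolution. Since $D^d\ge1/r$, Siu's criterion gives $H_W\preceq CD$.

\emph{Step 2. We approximate a multiple of $D$ by a nef Weil divisor.}

By Theorem \ref{index}, there is a bounded positive integer $\iota$ such that $\iota$ times any Weil divisor on $X_1$ is Cartier. Put $u=3d\iota$ and $\eta=1/(4ru)$. Write $D\equiv\sum x_jD_j$ and apply Dirichlet's approximation theorem to the $x_j$. By Step 1, we find a bounded positive integer $m$ and a Weil divisor $N$ such that both $\eta D\pm(N-mD)$ are big. Choose
$$
0\le G_\pm\sim_\bQ\tfrac1{4r}D\pm u(N-mD).
$$
Then $G_\pm\preceq\frac1{2r}D$, so $(X_1,B_1+G_\pm)$ has log discrepancies at least $A/2$. With $w=um-1-\frac1{4r}>0$ we have
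$$
K_{X_1}+B_1+G_+\sim_\bQ uN-wD.
$$

Suppose $N$ is negative on an extremal ray of $\overline{NE}(X_1)$. Then so is $K_{X_1}+B_1+G_+$, and every curve $\ell$ in the ray satisfies
$$(K_{X_1}+B_1+G_+)\cdot\ell\le-u/\iota=-3d.$$
This contradicts the bound $2d$ on the length of an extremal ray. So $N$ is nef. The same argument with $G_-$ shows that $N$ cannot be positive on a $D$-trivial extremal ray. Hence $N$ is numerically trivial over $X$.

\emph{Step 3. Conclusion.}

Put $B_1^+=B_1+G_+/(1+w)$. Then $(X_1,B_1^+)$ is $\frac1{2r^2}$-lc, and
$$
K_{X_1}+B_1^+\sim_\bQ\lambda N,\qquad \lambda=\frac u{1+w}\in\Big[\frac1m,2\Big].
$$
Moreover $\frac m2D\preceq N\preceq(m+1)D\preceq CH_W$, so $N$ is big and $N^d\le C$. By Koll\'ar's effective base point freeness \cite{Kol93}, $|pN|$ is free for a bounded multiple $p\ge3$ of $\iota$. Let $X_1\to S$ be the birational morphism it defines after Stein factorization. It factors through $X$.

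The divisor $pN$ is the pullback of an ample free divisor $H_S$. Kawamata--Viehweg vanishing gives $H^i(S,jH_S)=0$ for $i,j>0$. So $(d+2)H_S$ is very ample by \cite[Example 1.8.22]{Laz04}. Let $B^+$ be the pushforward of $B_1^+$ to $X$. By Theorem \ref{fibration}(1) applied to $X\to S$, the pair $(X,B^+)$ is $C$-bounded, say with very ample divisor $H_X$. Since $D\preceq2\lambda N\preceq2H_X$, Theorem \ref{fibration}(2) shows that $CH_X-D$ is ample. As $A\ge1/r^2$, the pair $(X,B)$ is $C$-bounded.
\end{proof}

We can now prove the inductive statement. The adjoint divisor on the base of a Mori fiber space need not be big, so the volume assumption is placed on the nef part.

\begin{thm}\label{induction}
Fix $d$ and $\delta>0$. Let $(X,B+M)$ be a rationally connected generalized pair of dimension $d$ such that $D=K_X+B+M$ is nef and
$$
A\ge\delta,\qquad\bM^d\ge\delta,\qquad\tau_D\le A/\delta.
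$$
Assume one of the following:
\begin{itemize}
\item[(a)] $X$ is of Calabi--Yau type;
\item[(b)] two very general points of $X$ lie on an irreducible rational curve of $D$-degree at most $1/\delta$.
\end{itemize}
Then there is a birational contraction $X\dashrightarrow Y$ such that $(Y,B_Y+M_Y)$ is $C$-bounded. If $D^d\ge\delta$, then we may take $Y=X$.
\end{thm}
\begin{proof}
We use induction on $d$. Fix $\Delta\sim_\bQ B+M$ as in Lemma \ref{usual}.

\emph{Step 1. We choose a model on which the pseudo-effective threshold is bounded from below.}

Let $(X_0,B_0+M_0)$ be a small $\bQ$-factorialization. If $K_{X_0}+\frac12(B_0+M_0)$ is not pseudo-effective, put $X_1=X_0$. Otherwise let $X_1$ be a $\bQ$-factorial terminalization of $X_0$. In this second case $D\succeq\frac12\bM$ by \eqref{order}, so
\begin{equation}\label{volume}
D^d\ge2^{-d}\delta.
\end{equation}
In both cases the crepant pullback $(X_1,B_1+M_1)$ has $B_1\ge0$, and $K_{X_1}$ is not pseudo-effective. Let $s\in(0,1]$ be the least number such that $K_{X_1}+s(B_1+M_1)$ is pseudo-effective.

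We claim that $s\ge c$. We may assume $s\le\frac12$, so that we are in the second case. Since $(1-s)K_{X_1}+sD$ is pseudo-effective, we have $-K_{X_1}\preceq2sD$.

Assume (a). By \eqref{volume} and Theorem \ref{index}, applied to the crepant pullback of $(X,\Delta)$, the Cartier index of $K_{X_1}$ is bounded. Lemma \ref{gap} gives a divisor $E$ with
$$
cA_{X_1}(E)\le\tau_{-K_{X_1}}(E)\le2s\tau_D(E)\le2sA_{X_1}(E)/\delta,
$$
which proves the claim.

Assume (b). A rational curve $\ell$ through a very general point is free on a resolution. Since $X_1$ is terminal, $-K_{X_1}\cdot\ell\ge2$. For the curves in (b) we get $2\le2sD\cdot\ell\le2s/\delta$, which proves the claim again.

\emph{Step 2. We construct a Mori fiber space whose base satisfies the assumptions.}

Run the $K_{X_1}$-MMP with scaling of the crepant boundary $\Delta_1\sim_\bQ B_1+M_1$, which is big. It ends with a Mori fiber space $f\colon X'\to Z$. The number $s$ is rational, each step is $(K_{X_1}+s\Delta_1)$-nonpositive, and
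$$
K_{X'}+sB'+sM'\sim_\bQ f^*P
$$
with $P$ nef. Let $A'$ be the log discrepancy of this generalized pair, whose nef part is $s\bM$. We have $A'\ge A$. On a common resolution, $A'-A=\ord R$ for an effective divisor $R$, and
$$
D\sim_\bQ f^*P+(1-s)\bM+R.
$$
Therefore $\ord R\le\tau_D$, and so
\begin{equation}\label{compare}
f^*P\preceq D,\qquad A\le A'\le(1+1/\delta)A.
\end{equation}

Suppose $n=\dim Z>0$, and let $(Z,B_Z+M_Z)$ be given by Theorem \ref{cbf}. It is $c$-lc by Theorem \ref{base}. Lemma \ref{moduli} and Step 1 give $\bM_Z^n\ge cs^d\delta\ge c$. If $E'$ lies over $E$, then \eqref{compare} gives
$$m(E')\tau_P(E)\le\tau_D(E')\le A'(E')/\delta.$$
So $\tau_P\le A_{Z,B_Z+M_Z}/\delta$ by \eqref{disc}. The variety $Z$ is rationally connected. Condition (a) passes to $Z$, and so does (b), because $f^*P\preceq D$ and the curves move in covering families. By induction, there is a birational contraction $Z\dashrightarrow Z'$ such that $(Z',B_{Z'}+M_{Z'})$ is $C$-bounded. Let $P'$ be the pushforward of $P$.

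\emph{Step 3. There are a birational contraction $X'\dashrightarrow Y$ with $Y$ $\bQ$-factorial, and a divisor $B_Y^\dagger\ge sB_Y$, such that $(Y,B_Y^\dagger+sM_Y)$ is $C$-bounded and its log discrepancy $A^\dagger$ is at most $A'$.}

If $Z$ is a point, take $Y=X'$ and $B_Y^\dagger=sB'$, and apply Theorem \ref{fibration}(1). This case starts the induction.

Otherwise let $W$ be a common resolution of $Z$ and $Z'$. By the negativity lemma, the pullback of $P'$ equals that of $P$ plus a divisor $R_0\ge0$. Take a high log resolution $V\to X'$ with a morphism $g\colon V\to W$. Let $B_V$ be the crepant boundary of $(X',sB'+sM')$, and put $B_V^\dagger=B_V+g^*R_0$. Then $K_V+B_V^\dagger+s\bM$ is $\bQ$-linearly equivalent to the pullback of $P'$. Its log discrepancy is $A^\dagger=A'-\ord g^*R_0$. For divisors dominating $Z$ this equals $A'\ge\delta$. For $E'$ lying over $E$, formula \eqref{disc} gives
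$$
A^\dagger(E')\ge m(E')A_{Z',B_{Z'}+M_{Z'}}(E)\ge c.
$$

We may assume that $B_V^\dagger$ and the exceptional divisors of $V\to X'$ together have simple normal crossing support. Choose $F\ge0$ whose components are exactly these exceptional divisors, such that $B_V^\dagger+F$ has coefficients in $[0,1)$. Since $\bM$ is big, Lemma \ref{usual} and \cite{BCHM10} give a $\bQ$-factorial good minimal model $Y$ over $Z'$ of
$$
K_V+B_V^\dagger+F+s\bM\sim_{\bQ,Z'}F.
$$
For divisible $k$, the direct image of $\OO_V(kF)$ on $Z'$ is $\OO_{Z'}$. Indeed, this holds over the open set where $Z'$ is isomorphic to $Z$, and the complement has codimension at least two. As $F_Y$ is semiample over $Z'$, it follows that $F_Y=0$.

So $X'\dashrightarrow Y$ is a birational contraction, and $B_Y^\dagger\ge sB_Y$. The pair $(Y,B_Y^\dagger+sM_Y)$ has log discrepancy $A^\dagger$, and its adjoint divisor is the pullback of $P'$. The divisor $-K_Y$ is big over $Z'$. Now Theorem \ref{fibration}(1) applies to $Y\to Z'$.

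\emph{Step 4. Conclusion.}

Let $H$ be the very ample divisor on $Y$ from Step 3. Theorem \ref{fibration}(2) gives $\tau_H\le CA^\dagger$ and $B_Y^\dagger+sM_Y\preceq CH$. Using \eqref{order}, \eqref{compare} and $s\ge c$, we obtain
\begin{equation}\label{model}
c\le A_Y\le CA^\dagger\le CA,\qquad B_Y+M_Y\preceq CH.
\end{equation}
By \eqref{order} again, there is a constant $C_0=C_0(d,\delta)$ with
$$
A_{Y,B_Y+M_Y}\ge A^\dagger-(1-s)\tau_{B_Y+M_Y}\ge\big(1-C_0(1-s)\big)A^\dagger.
$$

Suppose that we are in the first case of Step 1 and that $C_0(1-s)\le\frac12$. Then $X\dashrightarrow Y$ is a birational contraction and $(Y,B_Y+M_Y)$ is $c$-lc. Also $0\preceq D_Y\preceq CH$, so $CH-D_Y$ is ample by Theorem \ref{fibration}(2). This proves the first assertion in this case.

In every other case $D^d\ge c$, either by \eqref{volume} or because $D\succeq(1-s)\bM$. Whenever $D^d\ge c$, and in particular when $D^d\ge\delta$, the estimates \eqref{model} allow us to apply Proposition \ref{final} to $(X,\Delta)$. Hence $(X,\Delta)$ is $C$-bounded, and so is $(X,B+M)$.
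\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{curves}]
Put $M=2L-(K_X+B)$. This is the sum of $L$ and a nef divisor, so $M$ is nef and $M^d>\delta$. The generalized pair $(X,B+M)$ has adjoint divisor $D=2L$ and log discrepancy $A=A_{X,B}$. We have $\tau_D\le2A/\delta$, and Lemma \ref{count} gives $A\ge\delta^{d+1}/d^d$. By Theorem \ref{induction}, applied with a smaller $\delta$, the pair $(X,B+M)$ is $C$-bounded. For the resulting $H$, the divisor $H-L=(H-2L)+L$ is ample.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nef}]
Rescale $L$ so that $1<L^d<2$. Then $\alpha(X,B;L)>(\theta/2)^{1/d}$ and $L-(K_X+B)$ is nef. The variety $X$ is of Calabi--Yau type, so Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{birational}]
We may assume that $X$ is $\bQ$-factorial and $1<L^d<2$. Then $\alpha(X;L)\ge c$, and $X$ is $c$-lc by Lemma \ref{count}. For a positive integer $t$, run an MMP for the generalized pair with zero boundary and nef part $tL$. This is possible by Lemma \ref{usual}, and log discrepancies do not decrease along it.

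Suppose it ends with a Mori fiber space. The general fiber is a $c$-lc Fano variety of some dimension $e>0$, so its anti-canonical degree is bounded. On its resolution $F$ we get $t^eL^e\cdot F\le C$. On the other hand $L^e\cdot F\ge c$, by Lemma \ref{count} if $e<d$ and trivially if $e=d$. So $t\le C$.

Hence, for a suitable bounded $t$, the MMP ends with a minimal model $X'$. It is of Calabi--Yau type. Its nef adjoint divisor $D'$ satisfies $D'\preceq K_X+tL\preceq tL$, since $-K_X$ is pseudo-effective. Therefore $\tau_{D'}\le CA_X\le CA'$, where $A'$ is the log discrepancy of the pair on $X'$. Theorem \ref{induction} gives a birational contraction from $X'$ onto a member of a bounded family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{critical}]
Put $L=-K_X$ and $\alpha=\alpha(X)$. Take a $\bQ$-factorial terminalization of $X$ and run an MMP for its canonical divisor. It ends with a Mori fiber space $X'\to Z$. We obtain a generalized pair $(X',B'+M')$ with nef part $L$, with log discrepancy $A_X$, and with $K_{X'}+B'+M'\sim_\bQ0$.

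Let $e$ be the dimension of the general fiber, and put $v=L^e\cdot F$ on a resolution $F$ of that fiber. The fiber is a terminal Fano variety, so $v\le C$ by \eqref{order} and \cite{Bir21}. Thus $\alpha^{d-e}L^d\le C$, by Lemma \ref{count} if $e<d$ and trivially if $e=d$. If $e\ge2$, then $\alpha^{e-1}\ge\theta/C$. So $\alpha^dL^d\ge c$, and $X$ is bounded by \cite[Theorem 1.6]{Jia20}.

Assume $e=1$. Then $v\le2$. Lemma \ref{count} with $n=d-1$ gives a constant $\epsilon=\epsilon(d,\theta)\in(0,1)$ such that $v\ge\epsilon$, and $A_X(E')/m(E')\ge\epsilon$ for every $E'$ not dominating $Z$. By \eqref{disc}, the pair $(Z,B_Z+M_Z)$ is generalized $\epsilon$-lc, and its adjoint divisor is $\bQ$-linearly trivial. Its nef part is big by Lemma \ref{moduli}. So $Z$ is bounded by Theorem \ref{fibration}(1).

Every prime divisor over $X'$ which dominates $Z$ lies on $X'$, since the generic fiber is a smooth curve. So if all horizontal components of $B'$ have coefficient at most $1-\epsilon/2$, then $X$ is $\frac\epsilon2$-lc, and it is bounded by \cite{Bir21}. Otherwise some horizontal component has coefficient greater than $1-\epsilon/2$. Since $B'\cdot F=2-v\le2-\epsilon$, this component has degree one over $Z$. The generic fiber is then a conic with a rational point, and $X$ is birational to $Z\times\bP^1$.
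\end{proof}

\end{document}
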